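\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\B{\mathcal{B}}
\newcommand\K{\mathcal{K}}
\newcommand\hh{\mathcal{H}}
\newcommand\hl{\mathcal{L}}
\newcommand\oss{\mathcal{S}}
\newcommand\cstar{{\rm C}^*}
\newcommand\cstare{{\rm C}_{\rm e}^*}

\begin{document}

\title[The Choquet Boundary of Periodic Weighted Shifts]{An Elementary Determination of the Noncommutative Choquet Boundary of Periodic Weighted Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

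\begin{abstract}
The operator system ${\rm Span}\,\{1,W,W^*\}$ of an irreducible weighted unilateral shift $W$ with smallest period $p$ is considered. We give a short proof of the theorem of Argerami and Farenick that its C$^*$-envelope is $C(\TT)\otimes M_p(\CC)$ and that its \v Silov ideal consists of the compact operators. The proof is an induction on the case of equality in the Cauchy--Schwarz inequality. It allows the weights to repeat within a period, and it identifies all representations with the unique extension property.
\end{abstract}

\maketitle

\section{Introduction}

A point lies in the Choquet boundary of a space of continuous functions when evaluation at that point has only one representing measure. In W.~Arveson's noncommutative version of this idea \cite{arveson1969}, representations take the place of points, and unital completely positive (ucp) maps take the place of probability measures.

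Let $\oss$ be an operator system that generates the C$^*$-algebra $\cstar(\oss)$. A representation $\rho:\cstar(\oss)\to\B(\hh)$ has the \emph{unique extension property} if it is the only ucp map $\cstar(\oss)\to\B(\hh)$ that agrees with $\rho$ on $\oss$. The irreducible representations with this property are the \emph{boundary representations} for $\oss$, and the intersection of their kernels is the \emph{\v Silov ideal} $\mathfrak S_\oss$. When the quotient map by this ideal is completely isometric on $\oss$, the equivalence classes of boundary representations form the \emph{noncommutative Choquet boundary} of $\oss$, and the \emph{{\rm C}$^*$-envelope} of $\oss$ is $\cstare(\oss)=\cstar(\oss)/\mathfrak S_\oss$.

Argerami and Farenick \cite[Theorem 6.5]{argerami--farenick2012} computed these objects for $\oss_W={\rm Span}\,\{1,W,W^*\}$, where $W$ is an irreducible periodic weighted unilateral shift that is \emph{distinct}, meaning that some weight occurs only once in a period. (Our comparisons are with this arXiv text, and not with the journal version \cite{argerami--farenick2013}.) Their proof finds a C$^*$-extreme point of a matricial range by means of results of Bunce and Salinas \cite{bunce--salinas1976} and Morenz's Krein--Milman theorem \cite{morenz1994}. It then analyses extreme ucp extensions using the numerical ranges of weighted shift matrices \cite{tsai--wu2011}, and finally rotates the resulting boundary representation around the circle.

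Our objective is to replace all three steps by one elementary statement about a sequence of unit vectors, Lemma \ref{rigidity}. We use no convexity theory, no numerical ranges, and no existence theorem for boundary representations or C$^*$-envelopes. The only results quoted in the proof are Stinespring's theorem and Coburn's description of the Toeplitz algebra. The conclusion, Theorem \ref{main}, holds whether or not $W$ is distinct, and it covers reducible representations as well.

Several ingredients come from earlier work. The matrix form of $W$ and of $\cstar(W)$ in Lemma \ref{structure} goes back to Bunce and Deddens \cite{bunce--deddens1973} and is also the starting point of \cite{argerami--farenick2012}. Proving uniqueness of extensions by showing that dilations are trivial is a standard method; see \cite{dritschel--mccullough2005,arveson2008}. The closest argument known to us is Scherer's \cite[Theorem 3.2]{scherer2026}, for a different three-dimensional operator system. It starts from the extreme spectral subspaces of a diagonal element with distinct eigenvalues and propagates information through equalities of norms. Here the operator system need not contain any nonscalar diagonal element, and the weights may coincide. We start instead from the lexicographically largest rotation of the weight sequence, a device familiar from the combinatorics of words.

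\section{Preliminaries}

All representations are unital. We write $S$ for the unweighted shift $e_n\mapsto e_{n+1}$ on $\ell^2(\NN)$, $\K=\K(\ell^2(\NN))$ for the compact operators, and $z$ for the identity function on $\TT$. The two results that we quote are as follows.

\begin{theorem}\label{stinespring} {\rm (Stinespring; \cite[Theorem 4.1]{Paulsen-book})}
Every ucp map $\phi$ from a unital C$^*$-algebra into $\B(\hh)$ has the form $\phi=V^*\pi(\cdot)V$, where $\pi$ is a representation on a Hilbert space $\hl$ and $V:\hh\to\hl$ is an isometry.
\end{theorem}

\begin{theorem}\label{coburn} {\rm (Coburn; \cite{coburn1967}, \cite[Section V.1]{Davidson-book})}
There is an epimorphism $q_0:\cstar(S)\to C(\TT)$ with kernel $\K$ such that $q_0(S)=z$.
\end{theorem}

In the other direction, identify $\ell^2(\NN)$ with $H^2(\TT)$, and let $\tau_0(f)$ be the compression to $H^2(\TT)$ of multiplication by $f$. This Toeplitz map $\tau_0:C(\TT)\to\cstar(S)$ is ucp, and $\tau_0(z)=S$.

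\begin{notation}
From now on, $W$ is an irreducible operator on $\ell^2(\NN)$ given by $We_n=w_ne_{n+1}$, where the weights $w_n\geq0$ are periodic with smallest period $p$. Every $w_n$ is positive, since otherwise ${\rm Span}\,\{e_1,\dots,e_n\}$ would reduce $W$. Extend the weights periodically to $\ZZ$. For $k\in\ZZ$, define the \emph{tail}
\[
t_k\,=\,(w_k,w_{k+1},w_{k+2},\dots)\,,
\]
and let $P_k$ be the projection onto the closed span of $\{e_n: n\equiv k \bmod p\}$. Both $t_k$ and $P_k$ depend only on $k$ modulo $p$, and
\begin{equation}\label{relations}
\sum_{k=1}^pP_k=1,\qquad |W|=\sum_{k=1}^pw_kP_k,\qquad W=S|W|,\qquad SP_k=P_{k+1}S.
\end{equation}
\end{notation}

\begin{lemma}\label{structure}
The algebra $\cstar(W)$ contains $S$ and every $P_k$. Furthermore, there are an epimorphism $q:\cstar(W)\to C(\TT)\otimes M_p(\CC)$ with kernel $\K$ and a ucp map $\tau:C(\TT)\otimes M_p(\CC)\to\cstar(W)$ such that $\tau(q(W))=W$.
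\end{lemma}

\begin{proof}
The algebra $\cstar(W)$ contains $S=W|W|^{-1}$, and hence the operators
\[
(S^*)^j|W|S^j\,=\,\sum_{k=1}^pw_{k+j}P_k\,,\qquad j\geq0.
\]
Since $p$ is the smallest period, no two of $t_1,\dots,t_p$ are equal. So these operators separate the coordinates of ${\rm Span}\,\{P_1,\dots,P_p\}\cong\CC^p$, and therefore $P_k\in\cstar(W)$ for all $k$.

Identify $\ell^2(\NN)$ with $\ell^2(\NN)\otimes\CC^p$ by $e_{(m-1)p+k}\mapsto e_m\otimes e_k$, for $1\leq k\leq p$, and let $E_{ij}$ be the matrix units of $M_p(\CC)$. Then $S^p$ becomes $S\otimes1$, the operator $S^{i-j}P_j$ becomes $1\otimes E_{ij}$ for $i\geq j$, and $W$ becomes
\[
w_p\,S\otimes E_{1p}\,+\,\sum_{k=1}^{p-1}w_k\,1\otimes E_{k+1,k}\,.
\]
Thus $\cstar(W)=\cstar(S)\otimes M_p(\CC)$, and we may take $q=q_0\otimes{\rm id}$ and $\tau=\tau_0\otimes{\rm id}$.
\end{proof}

\section{The Noncommutative Choquet Boundary}

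The idea of the next lemma is that $\langle Tx,y\rangle$ can equal $\|T\|$, for unit vectors $x$ and $y$, only if $Tx=\|T\|y$. For a weighted shift this restricts the support of $y$, and the restriction allows the argument to be repeated with the next weight.

\begin{lemma}\label{rigidity}
Let $\pi$ be a representation of $\cstar(W)$ and let $T=\pi(W)$. If $(x_n)_{n\in\ZZ}$ are unit vectors such that $\langle Tx_n,x_{n+1}\rangle=w_n$ for all $n$, then
\begin{equation}\label{conclusion}
Tx_n=w_nx_{n+1}\quad\text{and}\quad T^*x_{n+1}=w_nx_n
\end{equation}
for all $n$.
\end{lemma}

\begin{proof}
Let $Q_k=\pi(P_k)$. By \eqref{relations}, $T^*T=\sum_{k=1}^pw_k^2Q_k$ and $TQ_k=Q_{k+1}T$. Order the tails lexicographically, so that $t_k\preceq t_n$ exactly when either $w_k<w_n$, or $w_k=w_n$ and $t_{k+1}\preceq t_{n+1}$. Call an integer $n$ \emph{dominant} if
\[
Q_kx_n\neq0\ \Longrightarrow\ t_k\preceq t_n\,.
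\]

Assume that $n$ is dominant. Then $w_k\leq w_n$ whenever $Q_kx_n\neq0$, and so
\[
w_n^2\,=\,|\langle Tx_n,x_{n+1}\rangle|^2\,\leq\,\|Tx_n\|^2\,=\,\sum_{k=1}^pw_k^2\,\|Q_kx_n\|^2\,\leq\,w_n^2\,.
\]
Equality in the first inequality gives $Tx_n=w_nx_{n+1}$. Equality in the second gives $w_k=w_n$ whenever $Q_kx_n\neq0$. Hence $T^*Tx_n=w_n^2x_n$, that is, $T^*x_{n+1}=w_nx_n$. This proves \eqref{conclusion} for $n$. Moreover, if $Q_{k+1}x_{n+1}=w_n^{-1}TQ_kx_n$ is nonzero, then $t_k\preceq t_n$ and $w_k=w_n$, and so $t_{k+1}\preceq t_{n+1}$. Thus $n+1$ is dominant.

Now let $t_r$ be the largest of the $p$ tails. Every $n\equiv r \bmod p$ is trivially dominant. By induction every integer is dominant, and \eqref{conclusion} holds for all $n$.
\end{proof}

For $\lambda\in\TT$, let $\pi_\lambda:\cstar(W)\to M_p(\CC)$ be the representation $\pi_\lambda(X)=q(X)(\lambda)$.

\begin{theorem}\label{main}
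Let $W$ be an irreducible periodic weighted unilateral shift with smallest period $p$.
\begin{enumerate}
\item\label{part1} A representation $\rho$ of $\cstar(W)$ has the unique extension property relative to $\oss_W$ if and only if $\rho(\K)=0$.
\item\label{part2} Up to unitary equivalence, the boundary representations for $\oss_W$ are exactly the $\pi_\lambda$, $\lambda\in\TT$, and
\[
\cstare(\oss_W)=C(\TT)\otimes M_p(\CC)\,,\qquad \mathfrak S_{\oss_W}=\K\left(\ell^2(\NN)\right).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The ucp map $\rho\circ\tau\circ q$ agrees with $\rho$ on $\oss_W$ and vanishes on $\K$. So if $\rho$ has the unique extension property, then $\rho(\K)=0$.

Conversely, let $\rho:\cstar(W)\to\B(\hh)$ vanish on $\K$. Then $U=\rho(S)$ is unitary, because $1-SS^*$ has rank one. Let $\phi:\cstar(W)\to\B(\hh)$ be a ucp map with $\phi(W)=\rho(W)$. Write $\phi=V^*\pi(\cdot)V$ as in Theorem \ref{stinespring}, and put $T=\pi(W)$.

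Fix $k$ and a unit vector $\xi\in\rho(P_k)\hh$, and let $\xi_n=U^{n-k}\xi$ for $n\in\ZZ$. By \eqref{relations}, $\xi_n\in\rho(P_n)\hh$ and $\rho(W)\xi_n=w_n\xi_{n+1}$. The unit vectors $x_n=V\xi_n$ therefore satisfy
\[
\langle Tx_n,x_{n+1}\rangle\,=\,\langle\phi(W)\xi_n,\xi_{n+1}\rangle\,=\,\langle\rho(W)\xi_n,\xi_{n+1}\rangle\,=\,w_n\,.
\]
By Lemma \ref{rigidity}, both $TV\xi=w_kx_{k+1}$ and $T^*V\xi=w_{k-1}x_{k-1}$ lie in $V\hh$. Since $\sum_{k=1}^p\rho(P_k)=1$, the subspace $V\hh$ reduces $T$, and hence reduces $\pi(\cstar(W))$. Thus $\phi$ is a representation. It agrees with $\rho$ at the generator $W$, so $\phi=\rho$. This proves \eqref{part1}.

By \eqref{part1}, the boundary representations are the irreducible representations that factor through $q$. The irreducible representations of $C(\TT)\otimes M_p(\CC)$ are the point evaluations, so these are the $\pi_\lambda$, and $\mathfrak S_{\oss_W}=\bigcap_\lambda\ker\pi_\lambda=\ker q=\K$. Finally, $q$ is completely isometric on $\oss_W$, because it has the ucp left inverse $\tau$ there. Hence $\cstare(\oss_W)=\cstar(W)/\K=C(\TT)\otimes M_p(\CC)$.
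\end{proof}

A separable operator system is \emph{hyperrigid} if every representation of the C$^*$-algebra that it generates has the unique extension property; see \cite[Theorem 2.1]{arveson2011}. In general this is stronger than the same condition on irreducible representations alone \cite{bilich--dor-on2024}.

\begin{corollary}
The operator system $q(\oss_W)$ is hyperrigid in $C(\TT)\otimes M_p(\CC)$.
\end{corollary}

\begin{proof}
If a ucp map $\psi$ agrees with a representation $\vartheta$ on $q(\oss_W)$, then $\psi\circ q=\vartheta\circ q$ by Theorem \ref{main}\eqref{part1}. As $q$ is onto, $\psi=\vartheta$.
\end{proof}

\begin{remark}
The universal property of the C$^*$-envelope also follows from Theorem \ref{main}\eqref{part1}, by the usual argument and without any existence theorem. Let $\kappa:\oss_W\to\B(\hl)$ be a unital complete isometry, put $R=\kappa(W)$, and represent $C(\TT)\otimes M_p(\CC)$ faithfully on a Hilbert space $\hh$. Arveson's extension theorem \cite[Theorem 7.5]{Paulsen-book} gives ucp maps $\alpha:\cstar(W)\to\B(\hl)$ and $\beta:\B(\hl)\to\B(\hh)$ with $\alpha(W)=R$ and $\beta(R)=q(W)$. Then $\beta\circ\alpha=q$, and the Schwarz inequality yields
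\[
q(W^*W)\,=\,\beta(\alpha(W^*W))\,\geq\,\beta(R^*R)\,\geq\,\beta(R)^*\beta(R)\,=\,q(W^*W)\,.
\]
The same holds with $WW^*$ and $RR^*$. So $R$ is in the multiplicative domain of $\beta$, and $\beta$ restricts to an epimorphism $\cstar(R)\to C(\TT)\otimes M_p(\CC)$ that sends $R$ to $q(W)$.
\end{remark}

\begin{remark}
Part \eqref{part2} of Theorem \ref{main} can also be reached by symmetry, in the spirit of the gauge-invariance argument of Katsoulis and Kribs \cite{katsoulis--kribs2006}. Arveson's theorem \cite{arveson2008} that every separable operator system has boundary representations, together with the first paragraph of the proof above, shows that some $\pi_\lambda$ is a boundary representation. The automorphisms $W\mapsto e^{i\theta}W$ then carry it to all the others. That route replaces Lemma \ref{rigidity} by a much deeper theorem, and it does not reach the reducible representations in part \eqref{part1}.
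\end{remark}

\end{document}
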